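\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ident}{\mathrm{Id}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Lnorm}[1]{\|#1\|_{L_2}}

\begin{document}
\title{Conditioning of Random Block Subdictionaries:\\
A Short Proof from Parseval's Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stable inference about a block-sparse vector from linear observations requires the active blocks of the dictionary to form a well-conditioned matrix. Bajwa, Duarte, and Calderbank proved that most choices of blocks have this property, under computable conditions on the coherences and the spectral norm of the dictionary. This paper gives a short, self-contained proof of their theorem that uses no decoupling, symmetrization, or matrix concentration inequality. Instead, Parseval's identity reduces the problem to Gershgorin's bound for sets of logarithmically many blocks. The proof also strengthens the theorem in two ways. First, it removes the hypothesis on the quadratic-mean block coherence. Second, it removes the logarithmic factor from the admissible number of blocks, so that for incoherent tight frames the number of selected columns can be proportional to the number of observations.
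\end{abstract}

\begin{IEEEkeywords}
Block coherence, block sparsity, Fourier--Walsh expansion, moment method, random block subdictionaries
\end{IEEEkeywords}

\section{Introduction}
In the linear model $y=\Phi\beta$, a dictionary $\Phi\in\R^{n\times p}$ maps $p$ unknown parameters to $n$ observations. When $n<p$, inference about $\beta$ needs a structural assumption. A common one is block sparsity: the parameters fall into $r$ blocks of size $m$, and only $k$ blocks are active. The observations then involve only an $n\times km$ \emph{block subdictionary} of $\Phi$, and one wants this matrix to be well conditioned. Gershgorin's argument certifies this for every choice of blocks, but only while $k$ is at most about the reciprocal of the coherence between blocks; see, e.g., \cite{EKB}.

Much larger values of $k$ are possible when the blocks are chosen at random. For $m=1$, Tropp's estimates \cite{TroppACHA,TroppCRAS} show that coherence of order $1/\log p$ permits $k$ of order $p/(\|\Phi\|_2^2\log p)$; see also \cite{CandesPlan}. The main theorem of Bajwa, Duarte, and Calderbank \cite[Theorem~1]{BDC} extends this result to blocks.\footnote{All references to \cite{BDC} are to the revised arXiv version, whose Theorem~1 involves the quadratic-mean block coherence.} Its proof develops block versions of a decoupling inequality, of Rudelson's lemma, of the Rudelson--Vershynin restriction bound, and of a moment bound for column norms. These rest on symmetrization and on the scalar and noncommutative Khintchine inequalities.

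The simplest earlier argument that we know is that of Chr\'etien and Darses \cite{CD}, written for $m=1$. It combines a tail-decoupling inequality with three applications of the matrix Chernoff inequality. Ruetz and Schnass \cite{RS} follow the same outline for nonuniform sampling; see also \cite{Schnass} for sampling from coherent dictionaries. The proofs in \cite{TroppCRAS,BDC,CD,RS} all make the row and column selections independent and then control the selections one at a time with a noncommutative inequality.

\subsection{Our Contributions}
Our first contribution is a proof of \cite[Theorem~1]{BDC} that needs neither of these steps. Select each block independently with probability $\delta$, and expand random vectors in the Fourier--Walsh basis of the selectors. The coefficients of this expansion are indexed by sets $T$ of blocks. We compare two operations: restricting the vector to the selected blocks, and restricting each coefficient to its own index set $T$. A calculation with a single Bernoulli variable shows that they differ by exactly $\sqrt\delta$ in operator norm. In a moment of order $\log p$, only sets $T$ of size $O(\log p)$ occur, and Gershgorin's bound suffices for these.

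Our second contribution is the stronger statement that this proof yields. The two restrictions on $k$ in \cite{BDC} are replaced by the single weaker restriction $k\le c\,r/\|\Phi\|_2^2$.

The general method is not ours. Heidary \cite{Heidary} bounds the moments of a sparse embedding by treating the random matrix as a multiplication operator and expanding its powers into words that stay at low degree. Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti, and Wang \cite{BKNPW} develop the operator viewpoint for Gaussian matrix concentration. The basis we use is standard \cite[Ch.~8]{ODonnell}, and the relation between a Bernoulli variable and the ``number operator'' is classical in quantum probability \cite{Meyer}. What we add is the observation that this relation, applied on both sides of the Gram matrix, reduces the conditioning of a large random subdictionary to the conditioning of small deterministic ones.

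\subsection{Notational Convention and Organization}
We write $\|\cdot\|_2$ for the Euclidean norm of a vector and the spectral norm of a matrix, $A^*$ for the transpose of $A$, and $\ident$ for the identity. For a random vector $f$, we set $\Lnorm{f}:=(\E\|f\|_2^2)^{1/2}$. The blocks of $x\in\R^p$ are $x_1,\dots,x_r\in\R^m$. For $T\subseteq\{1,\dots,r\}$, the $p\times p$ projector $P_T$ keeps the blocks indexed by $T$ and sets the others to zero. Logarithms are natural, and $p=rm\ge2$.

Section~\ref{sec:result} states the theorem, derives it from a moment bound, and discusses its hypotheses. Section~\ref{sec:conc} concludes. The moment bound is proved from first principles in Appendix~\ref{app:moment}.

\section{Conditioning of Random Block Subdictionaries}
\label{sec:result}
Let $\Phi=[\Phi_1~\dots~\Phi_r]$ have unit-norm columns and blocks $\Phi_i\in\R^{n\times m}$. In particular, $\|\Phi\|_2\ge1$. Throughout, $\cS$ is a uniformly random subset of $\{1,\dots,r\}$ of size $k\ge1$, and $X:=[\Phi_i:i\in\cS]$.

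\subsection{Main Result}
We use the following two definitions from \cite{BDC}.

\begin{defi}[Block Coherences]
The intra-block, inter-block, and quadratic-mean block coherences of $\Phi$ are, respectively,
\[
\mu_I:=\max_i\|\Phi_i^*\Phi_i-\ident\|_2,\qquad
\mu_B:=\max_{i\ne j}\|\Phi_i^*\Phi_j\|_2,\qquad
\overline\mu_B:=\max_j\Big(\frac1{r-1}\sum_{i\ne j}\|\Phi_i^*\Phi_j\|_2^2\Big)^{1/2}.
\]
\end{defi}

\begin{defi}[Block Incoherence Condition]
The block incoherence condition (BIC) with parameters $(c_1,c_2)$ is the pair of inequalities $\mu_I\le c_1$ and $\mu_B\le c_2/\log p$.
\end{defi}

\begin{thm}\label{thm:main}
Let $0<c_1<\epsilon<1$ and $c_2,\alpha>0$. There is a constant $c>0$, depending only on these four numbers, with the following property. If $\Phi$ satisfies the BIC with parameters $(c_1,c_2)$ and $k\le c\,r/\|\Phi\|_2^2$, then
\[
\prob\big(\|X^*X-\ident\|_2>\epsilon\big)\le 2p^{-\alpha}.
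\]
\end{thm}

The theorem of Bajwa, Duarte, and Calderbank follows by taking $\epsilon=1/2$, $\alpha=4\log2$, $c_0'=c\log2$, and any $c_0>0$.

\begin{cor}[{\cite[Theorem~1]{BDC}}]\label{cor:BDC}
For every $c_1\in(0,1/2)$ and $c_2>0$ there are $c_0,c_0'>0$ with the following property. If $\Phi$ satisfies the BIC with parameters $(c_1,c_2)$ and
\[
\log p\le k\le\min\left\{\frac{c_0}{\overline\mu_B^2\log p},\ \frac{c_0'\,r}{\|\Phi\|_2^2\log p}\right\},
\]
then, with probability at least $1-2p^{-4\log2}$, all $km$ singular values of $X$ lie in $[\sqrt{1/2},\sqrt{3/2}\,]$.
\end{cor}

\begin{rem}
The statement in \cite{BDC} leaves the range of $(c_1,c_2)$ implicit, and its proof takes both constants sufficiently small. Corollary~\ref{cor:BDC} covers every pair for which the statement is true, since it fails for $c_1\ge1/2$ (see Section~\ref{sec:disc}).
\end{rem}

\subsection{Proof of Theorem~\ref{thm:main}}
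As in \cite{TroppCRAS,BDC}, we first select the blocks independently. Let $\zeta_1,\dots,\zeta_r$ be independent Bernoulli variables with mean $\delta\in(0,1)$, and put
\[
\cS':=\{i:\zeta_i=1\},\qquad R:=P_{\cS'},\qquad
G:=\Phi^*\Phi-\ident,\qquad \tau:=\sqrt\delta\,\|\Phi\|_2 .
\]
The following bound is proved in Appendix~\ref{app:moment}.

\begin{lem}\label{lem:moment}
Let $q\ge1$ be an integer, and let $a>0$ and $b\ge0$ satisfy $\mu_I\le a$ and $2q\mu_B\le b$. If $\tau\le1$, then
\[
\E\|RGR\|_2^{2q}\le p\,\big(a+\eta\, e^{b/a}\big)^{2q},
\qquad\text{where }\eta:=5\tau\sqrt{1+a+b}.
\]
\end{lem}

In words, the base of this bound tends to $a$ as $\tau\to0$, and the BIC keeps $b$ bounded when $q$ is of order $\log p$.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Fix $\rho:=(c_1+\epsilon)/2$ and $L:=(\alpha+2)/\log(\epsilon/\rho)$, and let $q:=\lceil\frac12L\log p\rceil$. Since $3\log p>2$, we have $L\log p\le2q\le(L+3)\log p$. By the BIC, we may therefore take $a:=c_1$ and $b:=(L+3)c_2$. Define $c\in(0,1)$ by
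\[
a+5\sqrt{c\,(1+a+b)}\;e^{b/a}=\rho .
\]
With $\delta:=k/r$, the hypothesis on $k$ gives $\delta\le\tau^2\le c<1$. Lemma~\ref{lem:moment} and Markov's inequality then yield
\begin{equation}\label{eq:tail}
\prob(\|RGR\|_2>\epsilon)\le p\,(\rho/\epsilon)^{2q}\le p^{-\alpha-1}.
\end{equation}

We pass to $\cS$ by the standard device of conditioning on $|\cS'|=k$. For $0\le\ell<r$, the ratio
\[
\frac{\prob(|\cS'|=\ell+1)}{\prob(|\cS'|=\ell)}=\frac{r-\ell}{r-k}\cdot\frac{k}{\ell+1}
\]
exceeds one exactly when $\ell<k$. Thus $k$ is the most likely of the $r+1$ values of $|\cS'|$, and $\prob(|\cS'|=k)\ge1/(r+1)$. Given this event, $\cS'$ has the law of $\cS$, so $\|RGR\|_2$ has the law of $\|X^*X-\ident\|_2$. Hence \eqref{eq:tail} gives
\[
\prob(\|X^*X-\ident\|_2>\epsilon)\le(r+1)\,p^{-\alpha-1}\le2p^{-\alpha},
\]
as claimed.
\end{IEEEproof}

\subsection{Discussion}\label{sec:disc}
The following comments compare Theorem~\ref{thm:main} with earlier results. They are not used in the proof.

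\subsubsection{The number of blocks}
For a unit-norm tight frame we have $\|\Phi\|_2^2=p/n$, and the restriction in Theorem~\ref{thm:main} reads $km\le cn$. This is optimal up to the constant, because $X$ has a nontrivial kernel when $km>n$. The bounds of \cite{TroppCRAS,BDC,CD} reach only the order $n/\log p$. Bounds without this logarithm were known for the random paving of matrices with small entries \cite{BT,TroppRPP} and for spikes and sines \cite{TroppSS}. Their proofs add a further step, the polynomial extrapolation argument of Bourgain and Tzafriri. We are not aware of an earlier statement of Theorem~\ref{thm:main} for general dictionaries.

\subsubsection{The numerical constants}
The factor $e^{b/a}$ in Lemma~\ref{lem:moment} serves to accommodate large $c_2$. The lemma also holds with base $a+b+\eta$; see Remark~\ref{rem:crude}. Repeat the proof of Theorem~\ref{thm:main} with this base and with $\epsilon=1/2$, $\rho=1/4$, and $\alpha=4\log2$. Then $L<7$, so we may take $a=\mu_I$ and $b=10\mu_B\log p$. Since $5\sqrt{5/4}<6$, the conclusion of Corollary~\ref{cor:BDC} holds whenever
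\begin{equation}\label{eq:explicit}
\mu_I+10\,\mu_B\log p+6\sqrt{k/r}\,\|\Phi\|_2\le1/4 .
\end{equation}
The proof in \cite{BDC} requires the bound $1/4$ on a sum that is at least
\[
3\mu_I+48\,\mu_B\log p+6\sqrt{2(k/r)\log p}\,\|\Phi\|_2 .
\]
That requirement implies \eqref{eq:explicit}, so nothing is lost in the constants relative to \cite{BDC}.

\subsubsection{The range of $c_1$}
Let $m=2$, let $J$ be the $r\times r$ all-ones matrix, and consider
\[
\ident_r\otimes\begin{bmatrix}1&1/2\\1/2&1\end{bmatrix}
-\frac{1}{2(r-1)}\,(J-\ident_r)\otimes\ident_2 .
\]
This matrix has unit diagonal and eigenvalues in $[0,2]$. It is therefore the Gram matrix of a dictionary with $\|\Phi\|_2^2\le2$, $\mu_I=1/2$, and $\mu_B=\overline\mu_B=\frac1{2(r-1)}$. For any $c_1\ge1/2$ and $c_0,c_0',c_2>0$, the BIC and the bounds on $k$ in Corollary~\ref{cor:BDC} hold with $k=\lceil\log p\rceil$ once $r$ is large. Yet $X^*X$ always has the eigenvalue $\frac12-\frac{k-1}{2(r-1)}<\frac12$. The condition $c_1<1/2$ is thus necessary.

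\section{Conclusion}\label{sec:conc}
We have derived the conditioning theorem of \cite{BDC} from Parseval's identity, Gershgorin's bound, and Markov's inequality. Under the BIC, a bound on $k\|\Phi\|_2^2/r$ by a constant is all that is needed for most block subdictionaries to be well conditioned. The recovery and regression theorems of \cite{BDC} also use a separate estimate on correlations between active and inactive blocks, and we make no claim that their hypotheses can be weakened in the same way.

\appendices
\renewcommand\thelem{\thesection.\arabic{lem}}
\setcounter{lem}{0}

\section{Proof of Lemma~\ref{lem:moment}}\label{app:moment}
Put $\chi_i:=(\zeta_i-\delta)/\sqrt{\delta(1-\delta)}$, and let $\chi_T:=\prod_{i\in T}\chi_i$ for $T\subseteq\{1,\dots,r\}$. The $\chi_i$ are independent, with mean zero and variance one. The $2^r$ products $\chi_T$ are therefore an orthonormal basis for the real functions of $\zeta=(\zeta_1,\dots,\zeta_r)$. Every $\R^p$-valued function $f$ of $\zeta$ thus has a unique expansion with coefficients $\widehat f(T)\in\R^p$, and Parseval's identity holds:
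\[
f=\sum_T\chi_T\,\widehat f(T),\qquad \Lnorm{f}^2=\sum_T\|\widehat f(T)\|_2^2 .
\]
We say that $f$ has \emph{degree at most $d$} if $\widehat f(T)=0$ whenever $|T|>d$. Because $\zeta_i^2=\zeta_i$, this is the same as saying that the entries of $f$ can be written as polynomials of degree at most $d$ in $\zeta$.

The matrices $G$ and $R$ act on such functions by pointwise multiplication. Define two more linear operators on the same space of functions by
\[
Nf:=\sum_T\chi_T\,P_T\widehat f(T),\qquad \Delta:=R-N .
\]
The operators $G$ and $N$ do not raise the degree, while $R$ and $\Delta$ raise it by at most one. We need two facts. The first says that $R$ is close to $N$.

\begin{lem}\label{lem:close}
For every $f$, we have $\Lnorm{\Delta f}=\sqrt\delta\,\Lnorm{f}$.
\end{lem}
\begin{IEEEproof}
Write the $i$th block of $f$ as $f_i=u+\chi_iv$, where $u$ and $v$ do not depend on $\zeta_i$. In this block, $N$ keeps exactly the terms with $i\in T$, so $(Nf)_i=\chi_iv$. Hence
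\[
(\Delta f)_i=\zeta_i(u+\chi_iv)-\chi_iv=
\begin{cases}
u,&\zeta_i=1,\\
\sqrt{\delta/(1-\delta)}\;v,&\zeta_i=0.
\end{cases}
\]
It follows that $\E\|(\Delta f)_i\|_2^2=\delta\,\E\|u\|_2^2+\delta\,\E\|v\|_2^2=\delta\,\E\|f_i\|_2^2$. Now sum over $i$.
\end{IEEEproof}

The second fact is Gershgorin's bound, applied to one coefficient at a time.

\begin{lem}\label{lem:small}
If $f$ has degree at most $d$ and $\theta:=\mu_I+d\mu_B$, then
\[
\Lnorm{NGNf}\le\theta\,\Lnorm{f},\qquad
\max\big\{\Lnorm{GNf},\Lnorm{NGf}\big\}\le2\sqrt{1+\theta}\,\|\Phi\|_2\Lnorm{f}.
\]
\end{lem}
\begin{IEEEproof}
The three operators multiply $\widehat f(T)$ by $P_TGP_T$, $GP_T$, and $P_TG$, respectively. By Parseval's identity, it suffices to bound these matrices for $|T|\le d$. For $x\in\R^p$, the Cauchy--Schwarz inequality gives
\[
|x^*P_TGP_Tx|\le\mu_I\sum_{i\in T}\|x_i\|_2^2+\mu_B\Big(\sum_{i\in T}\|x_i\|_2\Big)^2\le\theta\,\|x\|_2^2 .
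\]
As $G$ is symmetric, $\|P_TGP_T\|_2\le\theta$. Consequently $\|\Phi P_T\|_2^2=\|P_T+P_TGP_T\|_2\le1+\theta$, and
\[
\|P_TG\|_2=\|GP_T\|_2\le\|\Phi\|_2\|\Phi P_T\|_2+1\le2\sqrt{1+\theta}\,\|\Phi\|_2 ,
\]
where the last step uses $\|\Phi\|_2\ge1$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:moment}]
Substituting $R=N+\Delta$ gives the operator identity
\[
RGR=D+E,\qquad D:=NGN,\qquad E:=\Delta GN+NG\Delta+\Delta G\Delta .
\]
Here $D$ does not raise the degree, and $E$ raises it by at most two. The eigenvalues of $G$ lie in $[-1,\|\Phi\|_2^2-1]$, so $\|G\|_2\le\|\Phi\|_2^2$. If $f$ has degree less than $2q$, then $f$ and $\Delta f$ have degree at most $2q$, and Lemmas~\ref{lem:close} and~\ref{lem:small} give
\begin{equation}\label{eq:E}
\Lnorm{Ef}\le\big(4\tau\sqrt{1+a+b}+\tau^2\big)\Lnorm{f}\le\eta\,\Lnorm{f}.
\end{equation}

Fix a unit vector $x\in\R^p$, regarded as a function of degree zero, and expand $(D+E)^qx$ into $2^q$ ordered products. Consider a product with exactly $j$ factors $E$, applied to $x$ from right to left. Each factor $E$ acts on a function of degree at most $2j-2<2q$, so by \eqref{eq:E} it multiplies the norm by at most $\eta$. Each factor $D$ acts on a function of degree at most $2j$, so by Lemma~\ref{lem:small} it multiplies the norm by at most
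\begin{equation}\label{eq:D}
\mu_I+2j\mu_B\le a+jb/q\le a\,e^{jb/(aq)} .
\end{equation}
The product therefore has norm at most $\eta^ja^{q-j}e^{jb/a}$. Summing over all products, we obtain
\[
\Lnorm{(RGR)^qx}\le\sum_{j=0}^q\binom qj a^{q-j}\big(\eta\,e^{b/a}\big)^j=\big(a+\eta\,e^{b/a}\big)^q .
\]
Finally, the matrix $RGR$ is symmetric, and the spectral norm is at most the Frobenius norm. With $e_1,\dots,e_p$ the standard basis of $\R^p$, this gives
\[
\E\|RGR\|_2^{2q}=\E\|(RGR)^q\|_2^2\le\sum_{l=1}^p\Lnorm{(RGR)^qe_l}^2\le p\,\big(a+\eta\,e^{b/a}\big)^{2q},
\]
which proves the lemma.
\end{IEEEproof}

\begin{rem}\label{rem:crude}
The middle expression in \eqref{eq:D} is also at most $a+b$. Using this bound instead gives $\E\|RGR\|_2^{2q}\le p\,(a+b+\eta)^{2q}$, which is valid for $a=0$ as well.
\end{rem}

\end{document}
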